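\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\sprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}

\title{Determinants of sublattices and\\ lower bounds for the chromatic number\\ of random and explicit lattices}
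\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The chromatic number of a lattice in $\R^n$ is the number of colors needed for its Vorono\"{i} cells when cells with a common facet must be colored differently. It never exceeds $2^n$. The known exponential lower bounds rest on upper bounds for sphere packings and are of the order $2^{0.1\,n}$. No efficient construction of lattices with exponential chromatic number was known.

This article bounds the chromatic number in terms of the determinants of sublattices of small rank. If these determinants are at least $1$, then a ball of radius less than $\sqrt2$ contains only polynomially many lattice points of the same color. The radius $\sqrt2$ is best possible.

As a consequence, a random lattice has chromatic number at least $2^{n/2-o(n)}$. This holds for the Haar measure and for an integer model that can be sampled in polynomial time. We also construct, in deterministic polynomial time, lattices with $(9/5)^{n/8-o(n)}$ pairwise adjacent cells. This solves a problem stated by Vallentin, Wei{\ss}bach and Zimmermann.
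\end{abstract}

\tableofcontents

\section{Introduction}

Given a lattice $\Lambda\subseteq\R^n$ of rank $n$, the translates by $\Lambda$ of the Vorono\"{i} cell
\[
\Vor(\Lambda):=\{z\in\R^n \mid \forall\,v\in\Lambda:\ \norm{z}\le\norm{z-v}\}
\]
tile the space. The chromatic number $\chi(\Lambda)$ is the least number of colors for these tiles such that two tiles with a common facet never have the same color. This article is about the size of $\chi(\Lambda)$ in high dimension. We prove that, with probability tending to $1$, a random lattice satisfies
\begin{equation}\label{eq_main}
\chi(\Lambda)\ge(\sqrt2-o(1))^n,
\end{equation}
and we give the first polynomial time constructions of lattices for which $\chi(\Lambda)$ is exponential.

The systematic study of $\chi(\Lambda)$ began with Dutour Sikiri\'{c}, Madore, Moustrou and Vallentin \cite{DMMV}, who treated the root lattices, their duals and the Leech lattice. The classes modulo $2\Lambda$ always give a coloring, so that $\chi(\Lambda)\le 2^n$. They asked for the chromatic number of a random lattice and for the fastest possible growth with $n$ \cite[\S 1.2]{DMMV}. Vallentin, Wei{\ss}bach and Zimmermann \cite[\S 1]{VWZ}, who settled dimension $4$, describe the extremal question as widely open. They also point out that no method is known to construct lattices with exponential chromatic number in time polynomial in $n$.

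The lower bound in the literature comes from sphere packings \cite{DMMV}. Let $\lambda_1$ be the length of a shortest nonzero vector of $\Lambda$. Two lattice points at distance less than $\sqrt2\,\lambda_1$ have adjacent cells. Every color class is therefore a packing, and
\begin{equation}\label{eq_packing}
\chi(\Lambda)\ge 2^{n/2}\,\frac{\Delta(\Lambda)}{\Delta_n},
\end{equation}
where $\Delta(\Lambda)$ is the packing density of $\Lambda$ and $\Delta_n$ is the largest packing density in $\R^n$. The theorems of Minkowski--Hlawka and Kabatiansky--Levenshtein \cite{KL} then yield lattices with $\chi(\Lambda)\ge 2^{(0.0990\ldots-o(1))n}$. The recent evaluation of the Cohn--Elkies bound \cite{OpenAI} raises the exponent to $0.1044\ldots$, and the packing bound has since been improved again \cite{BeyondCE}. To reach the exponent $1/2$ through \eqref{eq_packing}, one would have to prove that lattice packings are optimal up to a subexponential factor.

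Our approach uses no bound on $\Delta_n$. We work instead with distances up to almost $2\,\lambda_1$. At such distances two cells can fail to be adjacent, and a color class could a priori consist of such exceptional pairs only. Each exceptional pair is witnessed by a third lattice point, as we recall in Section~\ref{section_voronoi}. In Section~\ref{section_ball} we show that too many witnesses inside one ball force a sublattice of bounded rank and small determinant (Theorem~\ref{thm_ball}). The proof repeatedly projects away dense sublattices, an idea taken from the canonical filtration of Stuhler and Grayson \cite{Stuhler,Grayson}. It results in a lower bound on $\chi(\Lambda)$ that holds for every lattice (Corollary~\ref{coro_bound}).

In Section~\ref{section_applications} we apply this bound to random lattices and obtain \eqref{eq_main} (Theorem~\ref{thm_random}). One of the two models is given by a single random congruence, so that such lattices can be produced in randomized polynomial time. As a second contribution, we remove the randomness at the price of a smaller exponent. From ternary intersecting codes we build lattices with $\chi(\Lambda)\ge 2^{(0.1059\ldots-o(1))n}$ in deterministic polynomial time (Theorem~\ref{thm_explicit}). We do not determine the exact exponential growth rate. Our results place its base between $\sqrt2$ and $2$.

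\section{Vorono\"{i} graphs and sublattices}
\label{section_voronoi}

We collect the facts from the geometry of numbers that we need. General references are \cite{CS,Martinet}. We write $\Ball(c,R)$ for the closed Euclidean ball with center $c$ and radius $R$, and $V_n$ for the volume of the unit ball in $\R^n$. The letter $\Lambda$ always denotes a lattice of rank $n$ in $\R^n$.

\subsection{Adjacent cells and witnesses}

Two distinct points $x,y\in\Lambda$ are \textbf{adjacent} if $x+\Vor(\Lambda)$ and $y+\Vor(\Lambda)$ share a facet. This defines the \textbf{Vorono\"{i} graph} of $\Lambda$, whose chromatic number is $\chi(\Lambda)$. A subset of $\Lambda$ is \textbf{independent} if no two of its points are adjacent, and it is a \textbf{clique} if any two are.

\begin{theorem}\label{thm_voronoi}
\emph{\cite[Chapter 21, Theorem 10]{CS}} Two distinct points $x,y\in\Lambda$ are adjacent if and only if $\pm(x-y)$ are the only shortest vectors in $x-y+2\Lambda$.
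\end{theorem}

A \textbf{witness} for distinct $x,y\in\Lambda$ is a point $u\in\Lambda\setminus\{x,y\}$ such that
\begin{equation}\label{eq_witness}
\norm{2u-x-y}\le\norm{x-y},\qquad\text{or equivalently}\qquad\sprod{u-x,u-y}\le0.
\end{equation}
The elements of $x-y+2\Lambda$ are the vectors $2u-x-y$ with $u\in\Lambda$. By Theorem~\ref{thm_voronoi}, $x$ and $y$ are thus adjacent if and only if they have no witness. If $u$ is a witness, then so is $x+y-u$.

\begin{example}\label{example_diagonal}
In an orthogonal sum $\Lambda_0\oplus\Lambda_0$, the point $(x,y)$ is a witness for $(x,x)$ and $(y,y)$ whenever $x\neq y$. Hence the diagonal is an independent set.
\end{example}

\subsection{Determinants and projections}

A \textbf{sublattice} of a lattice $N$ is any subgroup $M\subseteq N$. Its \textbf{determinant} $\det M$ is the volume of a fundamental domain in $\Span M$, with $\det\{0\}=1$. There are only finitely many sublattices with a given rank and bounded determinant. For $K\ge1$, we define
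\[
\rho_K(\Lambda):=\min\{(\det M)^{1/\rank M}\mid M\subseteq\Lambda,\ 1\le\rank M\le K\}.
\]
In particular, every nonzero vector of $\Lambda$ has length at least $\rho_K(\Lambda)$.

A subspace $U$ is \textbf{rational} for $N$ if it is spanned by vectors of $N$. We denote by $\pi_U$ the orthogonal projection onto $U^\perp$. If $U$ is rational, then $\pi_U N$ is again a lattice. The following inequality is standard.

\begin{lemma}\label{lemma_projection}
Let $U$ be rational for $N$ and let $M\subseteq N$ be a sublattice. Then
\[
\rank(M\cap U)+\rank(\pi_U M)=\rank M\qquad\text{and}\qquad\det(M\cap U)\,\det(\pi_U M)\le\det M,
\]
with equality if $U\subseteq\Span M$.
\end{lemma}
\begin{proof}
The quotient $M/(M\cap U)\cong\pi_U M$ is free. Hence the ranks add up and a basis of $M\cap U$ extends to a basis of $M$. With $U_0:=\Span(M\cap U)$, we get $\det M=\det(M\cap U)\det(\pi_{U_0}M)$. The map $\pi_U$ sends $\pi_{U_0}M$ bijectively onto $\pi_U M$ and does not increase lengths, so $\det(\pi_U M)\le\det(\pi_{U_0}M)$. If $U\subseteq\Span M$, then every vector of $N\cap U$ has a nonzero multiple in $M$, and $U_0=U$.
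\end{proof}

\section{Independent sets in a ball}
\label{section_ball}

In this section we show that, if $\rho_K(\Lambda)\ge1$ for a large constant $K$, then independent sets in a ball of radius $R<\sqrt2$ have polynomial size. We first pass to a large subset and project along a subspace of bounded dimension, after which any two points lie in almost orthogonal sublattices. We then show that all pairs in a further subset have the same witness. This is possible for at most $2n$ points.

We fix $0<R<\sqrt2$ and choose constants that depend on $R$ only. Let $R<R_1<\sqrt2$ and let $0<\eta\le1/4$ satisfy $R_1^2<2e^{-6\eta}$. Let $0<\kappa\le1/100$ be so small that
\begin{equation}\label{eq_constants}
\gamma:=\kappa^2/2<\eta,\qquad R<(1-\kappa)\,R_1,\qquad R_1^2+10\,\kappa<2e^{-6\eta}.
\end{equation}
Finally, let $k\ge(4/\gamma+2)/\eta$ be an integer and $K:=2k$. Until the end of the proof of Theorem~\ref{thm_ball}, we assume that $\rho_K(\Lambda)\ge1$.

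\subsection{Saturated subspaces}

For a lattice $M$ and a subspace $W$ that is rational for $\Lambda$, we set
\[
\varphi(M):=\log\det M+2\eta\rank M\qquad\text{and}\qquad\Phi(W):=\log\det(\Lambda\cap W)+\eta\dim W.
\]
Lemma~\ref{lemma_projection} then reads
\begin{equation}\label{eq_submodular}
\varphi(M\cap U)+\varphi(\pi_U M)\le\varphi(M),\qquad\text{with equality if }U\subseteq\Span M.
\end{equation}

\begin{definition}
A subspace $W$, rational for $\Lambda$, is \textbf{saturated} if $\dim W\le k$ and every sublattice $M\subseteq\pi_W\Lambda$ of rank at most $k$ satisfies $\det M\ge e^{-\eta\rank M}$, that is,
\begin{equation}\label{eq_saturated}
\varphi(M)\ge\eta\rank M.
\end{equation}
\end{definition}

By our assumption on $\Lambda$, the subspace $\{0\}$ is saturated.

\begin{lemma}\label{lemma_saturation}
Let $W_0$ be rational for $\Lambda$ with $\dim W_0\le2k$ and $\Phi(W_0)\le\eta k$. Then there is a saturated subspace $W\supseteq W_0$ with $\Phi(W)\le\Phi(W_0)$.
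\end{lemma}
\begin{proof}
Let $W$ minimize $\Phi$ among the rational subspaces of dimension at most $2k$ that contain $W_0$. Since $\rho_K(\Lambda)\ge1$, we have $\eta\dim W\le\Phi(W)\le\eta k$, and so $\dim W\le k$. Let $M\subseteq\pi_W\Lambda$ have rank at most $k$. Then $W':=W+\Span M$ is rational of dimension at most $2k$, and $\pi_W(\Lambda\cap W')$ contains $M$ with finite index. By Lemma~\ref{lemma_projection},
\[
0\le\Phi(W')-\Phi(W)\le\log\det M+\eta\rank M.\qedhere
\]
\end{proof}

\subsection{Linked pairs}

Let $W$ be saturated. The \textbf{cost} of a pair $x,y\in\Lambda$ is
\[
g_W(x,y):=\min\{\varphi(M)\mid M\subseteq\pi_W\Lambda,\ \rank M\le k,\ \pi_Wx,\pi_Wy\in M\},
\]
and the cost of a point is $g_W(x):=g_W(x,x)$. Costs are nonnegative by \eqref{eq_saturated}. Taking $M=\Z\,\pi_Wx$ shows that
\begin{equation}\label{eq_cost}
0\le g_W(x)\le\log3+2\eta\le2\qquad\text{for }\norm{x}\le3.
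\end{equation}

\begin{definition}
Two distinct points $x,y\in\Lambda$ are \textbf{$W$--linked} if $g_W(x,y)<g_W(x)+g_W(y)-\gamma$.
\end{definition}

If $x$ and $y$ are linked, then projecting away $x$ lowers the cost of $y$ by a fixed amount. This is the content of the next lemma.

\begin{lemma}\label{lemma_drop}
Let $W\subseteq W'$ be saturated, $x\in\Lambda\cap W'$ and $y\in\Lambda$. Then $g_{W'}(y)\le g_W(x,y)-g_W(x)$.
\end{lemma}
\begin{proof}
Let $M$ attain $g_W(x,y)$ and let $U:=\pi_WW'$, which is rational for $\pi_W\Lambda$. Both $M\cap U$ and $\pi_UM$ have rank at most $k$. The first contains $\pi_Wx$. The second is a sublattice of $\pi_{W'}\Lambda$ that contains $\pi_{W'}y$. By \eqref{eq_submodular}, we obtain $g_W(x)+g_{W'}(y)\le\varphi(M\cap U)+\varphi(\pi_UM)\le\varphi(M)$.
\end{proof}

\begin{proposition}\label{prop_unlinked}
Let $T\ge1$ and $I\subseteq\Lambda\cap\Ball(0,3)$ with $|I|\ge(2T)^{2/\gamma+1}$. Then there are a saturated subspace $W$ and a subset $J\subseteq I$ with $|J|\ge T$, such that no two points of $J$ are $W$--linked.
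\end{proposition}
\begin{proof}
Consider the integers $j\ge0$ for which there exist a saturated $W_j$ and a subset $I_j\subseteq I$ with
\[
\Phi(W_j)\le2j,\qquad|I_j|\ge(2T)^{-j}\,|I|,\qquad g_{W_j}(y)\le2-j\gamma\quad\text{for all }y\in I_j.
\]
By \eqref{eq_cost}, $j=0$ qualifies with $W_0=\{0\}$ and $I_0=I$. Since $I_j$ is nonempty and costs are nonnegative, every such $j$ is at most $2/\gamma$. We take the largest one and note that $|I_j|\ge2T$.

Assume that some $x\in I_j$ is $W_j$--linked to at least $|I_j|/(2T)$ points of $I_j$, and let $I_{j+1}$ be the set of these points. The subspace $W_j+\R x$ has dimension at most $k+1$. Lemma~\ref{lemma_projection} and $\norm{x}\le3$ give
\[
\Phi(W_j+\R x)\le\Phi(W_j)+\log3+\eta\le2j+2\le\eta k.
\]
By Lemma~\ref{lemma_saturation}, it is contained in a saturated $W_{j+1}$ with $\Phi(W_{j+1})\le2j+2$. By Lemma~\ref{lemma_drop}, every $y\in I_{j+1}$ satisfies $g_{W_{j+1}}(y)<g_{W_j}(y)-\gamma\le2-(j+1)\gamma$. This contradicts the maximality of $j$.

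Hence every point of $I_j$ is $W_j$--linked to fewer than $|I_j|/(2T)$ points of $I_j$. A greedy choice yields at least $|I_j|/(|I_j|/(2T)+1)\ge T$ points of which no two are $W_j$--linked.
\end{proof}

The next two lemmas describe the lattice points near a pair that is not linked.

\begin{lemma}\label{lemma_orthogonal}
Let $W$ be saturated and let $x,y\in\Lambda\cap\Ball(0,3)$ be distinct and not $W$--linked. Let $M$ attain $g_W(x)$ and $M'$ attain $g_W(y)$. The following statements hold.
\begin{enumerate}
\item For $s\in\Span M$ and $t\in\Span M'$, we have $|\sprod{s,t}|\le\kappa\norm{s}\norm{t}$. In particular,
\[
(1-\kappa)\,(\norm{s}^2+\norm{t}^2)\le\norm{s\pm t}^2\le(1+\kappa)\,(\norm{s}^2+\norm{t}^2).
\]
\item Every $w\in\pi_W\Lambda$ at distance at most $e^{-3\eta}$ from $\Span(M+M')$ belongs to $M+M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq_saturated} and \eqref{eq_cost}, both $M$ and $M'$ have rank at most $2/\eta$. For any $w\in\pi_W\Lambda$, the lattice $M+M'+\Z w$ therefore has rank at most $4/\eta+1\le k$. Since $x$ and $y$ are not linked,
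\begin{equation}\label{eq_unlinked}
\varphi(M+M'+\Z w)\ge g_W(x,y)\ge\varphi(M)+\varphi(M')-\gamma.
\end{equation}

\emph{1.} Let $U:=\Span M$. The lattice $(M+M')\cap U$ contains $M$ with finite index, and $\pi_U(M+M')=\pi_UM'$. Applying \eqref{eq_submodular} to $M+M'$ and to $M'$, and then \eqref{eq_saturated}, gives
\begin{equation}\label{eq_chain}
\varphi(M+M')\le\varphi(M)+\varphi(\pi_UM')\le\varphi(M)+\varphi(M')-\eta\rank(M'\cap U).
\end{equation}
We compare this with \eqref{eq_unlinked} for $w=0$. As $\gamma<\eta$, we find $M'\cap U=\{0\}$ and $\varphi(\pi_UM')\ge\varphi(M')-\gamma$. Thus $\pi_UM'$ has the same rank as $M'$, and $\det(\pi_UM')\ge e^{-\gamma}\det M'$.

The singular values of $\pi_U$ on $\Span M'$ are at most $1$ and their product is at least $e^{-\gamma}$. Each of them is therefore at least $e^{-\gamma}$. For $t\in\Span M'$, it follows that
\[
\norm{t-\pi_Ut}^2=\norm{t}^2-\norm{\pi_Ut}^2\le(1-e^{-2\gamma})\norm{t}^2\le\kappa^2\norm{t}^2.
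\]
The claim follows from $\sprod{s,t}=\sprod{s,t-\pi_Ut}$ for $s\in U$.

\emph{2.} Assume that $w\notin M+M'$. If $w\notin\Span(M+M')$, then adjoining $w$ raises the rank by $1$ and multiplies the determinant by at most $e^{-3\eta}$. Otherwise it keeps the rank and divides the determinant by at least $2$. In both cases $\varphi(M+M'+\Z w)\le\varphi(M+M')-\eta$. By \eqref{eq_chain}, this is at most $\varphi(M)+\varphi(M')-\eta$, which contradicts \eqref{eq_unlinked}.
\end{proof}

\begin{lemma}\label{lemma_gap}
Let $W$ be saturated and $a,s\in\pi_W\Lambda$ with $\norm{a}\le R_1$ and $s\notin\{0,a\}$. Then
\[
\norm{2s-a}^2>\norm{a}^2+10\,\kappa.
\]
\end{lemma}
\begin{proof}
Assume otherwise. By \eqref{eq_constants}, both $a$ and $a':=2s-a$ are shorter than $\sqrt2\,e^{-3\eta}$. Let $L:=\Z a+\Z s$. If $L$ has rank $2$, then $\Z a+\Z a'$ has index $2$ in $L$. Hence $\det L\le\norm{a}\norm{a'}/2<e^{-6\eta}$, although $W$ is saturated.

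So $L=\Z v$ has rank $1$, with $\norm{v}\ge e^{-\eta}$. The vectors $a$ and $a'$ are shorter than $2v$ and thus lie in $\{0,\pm v\}$. They are congruent modulo $2L$, which forces $a'=\pm a$. This means that $s\in\{0,a\}$, a contradiction.
\end{proof}

\subsection{The size of an independent set}

\begin{theorem}\label{thm_ball}
For every $0<R<\sqrt2$, there exist $K\in\N$ and $C>0$ with the following property. For all $n\ge1$ and all lattices $\Lambda\subseteq\R^n$ with $\rho_K(\Lambda)\ge1$, an independent set that is contained in a ball of radius $R$ has at most $(2n)^C$ elements.
\end{theorem}
\begin{proof}
Let $I\subseteq\Lambda\cap\Ball(c,R)$ be independent and nonempty. After a translation by a lattice vector, we have $0\in I$ and so $I\subseteq\Ball(0,3)$. A ball of radius $3$ in dimension at most $k$ can be covered by $P$ sets of diameter at most $\kappa$, where $P$ depends only on $k$ and $\kappa$. We set $T:=(2n+1)P+1/\kappa$. It suffices to prove that $|I|<(2T)^{2/\gamma+1}$.

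Assume the contrary, and let $W$ and $J$ be given by Proposition~\ref{prop_unlinked}. We write $\pi:=\pi_W$ and denote by $p$ the orthogonal projection onto $W$.

\emph{1. Passing to a subset.} We claim that fewer than $1/\kappa$ points $x\in J$ have $\norm{\pi x}>R_1$. Let $x_1,\ldots,x_m$ be such points with $m\ge1/\kappa$. By Lemma~\ref{lemma_orthogonal} (\emph{1.}),
\[
2m(m-1)(1-\kappa)\,R_1^2\le\sum_{i,j}\norm{\pi x_i-\pi x_j}^2\le\sum_{i,j}\norm{x_i-x_j}^2\le2m\sum_i\norm{x_i-c}^2\le2m^2R^2.
\]
This gives $(1-\kappa)R_1\le R$ and contradicts \eqref{eq_constants}. By the pigeonhole principle, there is therefore a subset $J'\subseteq J$ with
\[
|J'|\ge2n+1,\qquad\norm{\pi x}\le R_1\qquad\text{and}\qquad\norm{p(x-y)}\le\kappa\qquad\text{for all }x,y\in J'.
\]

\emph{2. Splitting a witness.} Let $x,y\in J'$ be distinct. Since $I$ is independent, they have a witness $u$. We set $a:=\pi x$, $b:=\pi y$ and take $M\ni a$ and $M'\ni b$ as in Lemma~\ref{lemma_orthogonal}. Using $\norm{a}^2+\norm{b}^2\le2R_1^2<4$, we get
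\begin{equation}\label{eq_distance}
\norm{2u-x-y}^2\le\norm{x-y}^2\le\kappa^2+(1+\kappa)(\norm{a}^2+\norm{b}^2)\le\norm{a}^2+\norm{b}^2+5\kappa.
\end{equation}
By \eqref{eq_constants}, the right hand side is less than $4e^{-6\eta}$. Hence $\pi u$ is within distance $e^{-3\eta}$ of $(a+b)/2\in\Span(M+M')$. By Lemma~\ref{lemma_orthogonal} (\emph{2.}), we can write $\pi u=s+t$ with $s\in M$ and $t\in M'$.

We have $\pi(2u-x-y)=(2s-a)+(2t-b)$, where $2s-a\in M$ and $2t-b\in M'$. Lemma~\ref{lemma_orthogonal} (\emph{1.}) and \eqref{eq_distance} then yield
\[
\norm{p(2u-x-y)}^2+\norm{2s-a}^2+\norm{2t-b}^2\le\frac{\norm{a}^2+\norm{b}^2+5\kappa}{1-\kappa}\le\norm{a}^2+\norm{b}^2+10\,\kappa.
\]
By Lemma~\ref{lemma_gap}, the difference $\norm{2s-a}^2-\norm{a}^2$ is zero if $s\in\{0,a\}$ and exceeds $10\,\kappa$ otherwise. The same holds for $t$ and $b$. We conclude that
\[
s\in\{0,a\},\qquad t\in\{0,b\},\qquad\norm{p(2u-x-y)}^2\le10\,\kappa.
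\]
As $\kappa\le1/100$, the last inequality implies
\begin{equation}\label{eq_close}
\max\{\norm{p(u-x)},\norm{p(u-y)}\}\le\frac{\sqrt{10\,\kappa}+\kappa}{2}<\frac15.
\end{equation}

\emph{3. A common witness.} If $\pi u=a$, then $u-x=p(u-x)$ is a vector of $\Lambda$ of length less than $1$. This gives $u=x$, which is not allowed for a witness. Likewise $\pi u\neq b$, and so $\pi u\in\{0,a+b\}$. Replacing $u$ by the witness $x+y-u$ if necessary, which preserves \eqref{eq_close}, we may assume that $\pi u=0$, that is, $u=pu$.

Fix $x_0\in J'$. By \eqref{eq_close}, we have $\norm{u-px_0}<1/5+\kappa<1/2$. An open ball of radius $1/2$ contains at most one point of $\Lambda$. Thus the same point $u$ is a witness for all pairs in $J'$. By \eqref{eq_witness}, the vectors $x-u$ with $x\in J'$ are nonzero and have pairwise nonpositive scalar products. There are at most $2n$ such vectors in $\R^n$ \cite{Rankin}, which contradicts $|J'|\ge2n+1$.
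\end{proof}

\begin{corollary}\label{coro_bound}
Let $0<R<\sqrt2$ and let $K$ and $C$ be as in Theorem~\ref{thm_ball}. Every lattice $\Lambda\subseteq\R^n$ contains a finite nonempty set $F$, such that all nonempty independent sets $I\subseteq F$ satisfy
\begin{equation}\label{eq_bound}
\frac{|F|}{|I|}\ge(2n)^{-C}\ \frac{V_n\,(R\,\rho_K(\Lambda))^n}{\det\Lambda}.
\end{equation}
In particular, the right hand side is a lower bound for $\chi(\Lambda)$.
\end{corollary}
\begin{proof}
The statement is invariant under scaling, so let $\rho_K(\Lambda)=1$. The mean of $|\Lambda\cap\Ball(c,R)|$ over $c\in\R^n/\Lambda$ is $V_nR^n/\det\Lambda$. We take $F:=\Lambda\cap\Ball(c,R)$ for a center $c$ that attains at least this mean, and apply Theorem~\ref{thm_ball}.
\end{proof}

\section{Lattices with large chromatic number}
\label{section_applications}

In this last section we exhibit lattices that need many colors. For random lattices we only have to estimate $\rho_K(\Lambda)$ and apply Corollary~\ref{coro_bound}. The deterministic construction is independent of Section~\ref{section_ball} and produces a large clique.

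\subsection{Random lattices}

We consider two models. In the \textbf{Haar model}, $\Lambda$ is drawn from the $\mathrm{SL}_n(\R)$--invariant probability measure on the lattices of determinant $V_n$. In the \textbf{congruence model}, a variant of the one in \cite{GM}, we set $Q:=n^n$, draw $a$ uniformly from $(\Z/Q\Z)^n$ and take
\[
\Lambda=\sigma\,\Lambda_a,\qquad\text{where}\qquad\Lambda_a:=\{z\in\Z^n\mid\sprod{a,z}\equiv0\bmod Q\}\quad\text{and}\quad\sigma:=V_n^{1/n}/n.
\]
In both models $\det\Lambda\le V_n$. The normalization has no effect on the Vorono\"{i} graph. A basis of $\Lambda_a$ is obtained from $a$ in time polynomial in $n$ by computing a Hermite normal form.

\begin{theorem}\label{thm_meanvalue}
\emph{\cite{Siegel,Rogers,Schmidt}} Let $1\le d<n$ and let $E\subseteq(\R^n)^d$ be a Borel set. In the Haar model, the expected number of linearly independent $d$--tuples in $\Lambda^d\cap E$ is $\mathrm{vol}(E)/V_n^d$.
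\end{theorem}

For the Haar model, estimates of the following type are known, see \cite{Thunder,SW}. We give a direct proof that covers both models.

\begin{proposition}\label{prop_random}
Let $K\ge1$ and $0<\rho<1$. In both models, the probability that $\rho_K(\Lambda)<\rho$ is at most $n^{O(1)}\,((1+\rho)/2)^n$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Let $B:=2^{K^2}$ and $n>K$. All implied constants depend only on $K$ and $\rho$.

\emph{1. Reduction to short tuples.} Assume that $\rho_K(\Lambda)<\rho$, and let $M\subseteq\Lambda$ have the smallest rank $d\ge1$ such that $\det M<\rho^d$. Then $d\le K$. By Hermite's inequality \cite[Chapter 2]{Martinet}, $M$ has a basis with $\norm{v_1}\cdots\norm{v_d}\le(4/3)^{d(d-1)/4}\det M$. If $d\ge2$, then each $v_i$ has length at least $\rho$ by the choice of $d$. In all cases we get $\norm{v_i}\le B$. The distances
\[
h_i:=\dist(v_i,\Span(v_1,\ldots,v_{i-1}))\in(0,B]
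\]
have product $\det M<\rho$. We round them up to $t_i:=\lceil nh_i\rceil/n$. For large $n$, we then have
\begin{equation}\label{eq_rounded}
\prod_{i=1}^d(t_i+3/n)\le\rho+O(1/n)\le\frac{1+\rho}{2}.
\end{equation}
There are $n^{O(1)}$ choices for $d$ and $t$. Fix one that satisfies \eqref{eq_rounded}, and let $E$ be the set of linearly independent $d$--tuples in $\Ball(0,B)$ with $h_i\le t_i$ for all $i$. It suffices to show that the expected size of $\Lambda^d\cap E$ is at most $n^{O(1)}\prod_i(t_i+3/n)^n$.

\emph{2. The expected size.} Let $\nu$ be the Lebesgue measure divided by $V_n$ in the Haar model, and the counting measure on $\sigma\Z^n$ divided by $Q$ in the congruence model. We claim that
\begin{equation}\label{eq_expectation}
\mathbb{E}\,|\Lambda^d\cap E|\le n^{O(1)}\,\nu^{\otimes d}(E).
\end{equation}
For the Haar model, this is Theorem~\ref{thm_meanvalue}. For the congruence model, we use the standard bounds $2/\sqrt n\le V_n^{1/n}\le\sqrt{2\pi e/n}$. Let $z_1,\ldots,z_d\in\Z^n$ with $(\sigma z_1,\ldots,\sigma z_d)\in E$. Since $\sigma\ge n^{-2}$, the matrix with rows $z_i$ has a $d\times d$ minor $D$ with $1\le|D|\le(Bn^2)^d$. The image of the homomorphism $a\mapsto(\sprod{a,z_i})_i$ has index at most $|D|$ in $(\Z/Q\Z)^d$. The probability that all $z_i$ lie in $\Lambda_a$ is therefore at most $|D|/Q^d$, and \eqref{eq_expectation} follows.

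\emph{3. The measure of $E$.} Let $U$ be a subspace of dimension $j<K$, let $t>0$ and let $Z:=\{v\in\Ball(0,B)\mid\dist(v,U)\le t\}$. In both models, $\nu(Z)\le\mathrm{vol}(Z+\Ball(0,3/n))/V_n$. For the congruence model, this holds because the cubes of side $\sigma$ centered at the points of $\sigma\Z^n$ have disjoint interiors, volume $V_n/Q$ and circumradius $\sigma\sqrt n/2\le3/n$. Using $V_{m-1}\le m\,V_m$ and $(t+3/n)^{-j}\le n^j$, we obtain
\[
\nu(Z)\le(2B+6)^j\,\frac{V_{n-j}}{V_n}\,(t+3/n)^{n-j}\le n^{O(1)}\,(t+3/n)^n.
\]
Integrating successively over $v_d,\ldots,v_1$ gives $\nu^{\otimes d}(E)\le n^{O(1)}\prod_i(t_i+3/n)^n$, as required.
\end{proof}

\begin{theorem}\label{thm_random}
For every $0<\varepsilon<1$, there exists $c>0$, such that the following holds in both models for all large $n$. With probability at least $1-e^{-cn}$, the lattice $\Lambda$ contains a finite nonempty set $F$ whose independent subsets have at most $(\sqrt2-\varepsilon)^{-n}\,|F|$ elements. In particular,
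\[
\chi(\Lambda)\ge(\sqrt2-\varepsilon)^n.
\]
\end{theorem}
\begin{proof}
Choose $R<\sqrt2$ and $\rho<1$ with $R\rho>\sqrt2-\varepsilon$, and let $K$ and $C$ be as in Theorem~\ref{thm_ball}. By Proposition~\ref{prop_random}, we have $\rho_K(\Lambda)\ge\rho$ except with exponentially small probability. Since $\det\Lambda\le V_n$, the right hand side of \eqref{eq_bound} is then at least $(2n)^{-C}(R\rho)^n$. This exceeds $(\sqrt2-\varepsilon)^n$ for large $n$.
\end{proof}

\subsection{A deterministic construction}

A linear code is \textbf{intersecting} if the supports of any two nonzero codewords meet. For binary codes, the relation between disjoint supports and Vorono\"{i} neighbors of codewords goes back to Agrell \cite{Agrell}. We use ternary codes and the hexagonal lattice, which give a slightly better exponent than binary codes and $\Z$.

The next lemma follows the known method of concatenating a Reed--Solomon code with a short inner code that is found by search, see \cite{CL,CZ} and the recent account in \cite{BSS}. We include the proof for the sake of the constant.

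\begin{lemma}\label{lemma_code}
A generator matrix of an intersecting code over $\F_3$ with length at most $n/2$ and at least $(9/5)^{n/8-o(n)}$ codewords can be computed in deterministic time polynomial in $n$.
\end{lemma}
\begin{proof}
Let $n$ be large and set
\[
m:=\lceil8\log_3n\rceil,\qquad\ell:=\lfloor(m/2)\log_3(9/5)\rfloor,\qquad N:=\lfloor n/(2m)\rfloor.
\]
Then $\ell\ge2$ and $3^\ell\ge N$. We identify $\F_{3^m}$ with $\F_3^m$ and fix a subspace $X$ of dimension $\ell$. For $\alpha,\beta\in\F_{3^m}$, the map $f(u):=\alpha u+\beta u^3$ is $\F_3$--linear.

If $u,v\in X$ are linearly independent, then $uv^3-u^3v=uv(v-u)(v+u)\neq0$. For uniformly random $\alpha,\beta$, the pair $(f(u),f(v))$ is therefore uniform in $\F_3^m\times\F_3^m$, and the two supports are disjoint with probability $(5/9)^m$. There are fewer than $9^\ell\le(9/5)^m$ such pairs $(u,v)$. Hence there is a choice of $\alpha,\beta$ for which the supports of $f(u)$ and $f(v)$ meet for all of them. Since $\ell\ge2$, this $f$ is injective on $X$, and $f(X)$ is intersecting. Constructing the fields and finding $\alpha,\beta$ by exhaustive search takes time $3^{O(m)}=n^{O(1)}$.

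Now identify $X$ with $\F_{3^\ell}$ as a vector space over $\F_3$. We evaluate the polynomials over $\F_{3^\ell}$ of degree less than $N/2$ at $N$ distinct points and apply $f$ to each value. The product of two nonzero such polynomials has degree less than $N$, so both are nonzero at one of the points. The resulting ternary code is thus intersecting. It has length $mN\le n/2$, and its size is at least
\[
3^{\ell N/2}\ge(9/5)^{mN/4}\,3^{-N/2}=(9/5)^{n/8-O(n/\log n)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_explicit}
There is a deterministic algorithm that, given $n$, computes in time polynomial in $n$ the Gram matrix of a lattice $\Lambda\subseteq\R^n$ whose Vorono\"{i} graph has a clique of size $(9/5)^{n/8-o(n)}$. In particular,
\[
\chi(\Lambda)\ge2^{(0.1059\ldots-o(1))\,n}.
\]
\end{theorem}
\begin{proof}
Let $\mathcal{C}\subseteq\F_3^r$ with $r\le n/2$ be the code from Lemma~\ref{lemma_code}, and let $\zeta:=e^{2\pi\mathrm{i}/3}$. We view $\Z[\zeta]$ as the hexagonal lattice in $\R^2$, with $\Z[\zeta]/(1-\zeta)\cong\F_3$. Following the complex Construction~A \cite[Chapter 7]{CS}, we define the orthogonal sum
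\[
\Lambda:=\{x\in\Z[\zeta]^r\mid x\bmod(1-\zeta)\in\mathcal{C}\}\oplus\Z^{n-2r}.
\]
The first summand is generated by $(1-\zeta)\Z[\zeta]^r$ and lifts of the rows of a generator matrix. A basis and its rational Gram matrix are thus computed in polynomial time.

The points $0$, $1$, $1+\zeta$ form a triangle with sides of length $1$ and represent the three classes modulo $1-\zeta$. We lift each codeword to $\{0,1,1+\zeta\}^r$ and claim that the lifts form a clique. Let $x\neq y$ be two lifts and assume that $(u,w)\in\Lambda$ is a witness for $(x,0)$ and $(y,0)$. By \eqref{eq_witness},
\[
\norm{w}^2+\sum_{i=1}^r\left(\left|u_i-\frac{x_i+y_i}{2}\right|^2-\frac{|x_i-y_i|^2}{4}\right)\le0.
\]
For each $i$, we have $|x_i-y_i|\in\{0,1\}$, and the points of $\Z[\zeta]$ closest to $(x_i+y_i)/2$ are exactly $x_i$ and $y_i$. So all terms are nonnegative, and we must have $w=0$ and $u_i\in\{x_i,y_i\}$ for all $i$.

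The vectors $u-x$ and $u-y$ are therefore nonzero and have disjoint supports, and their nonzero entries are units of $\Z[\zeta]$. Modulo $1-\zeta$, they give two nonzero codewords with disjoint supports. This is impossible, since $\mathcal{C}$ is intersecting.
\end{proof}

\subsection{Sets avoiding the boundary of a Vorono\"{i} cell}

Consider the graph on $\R^n$ in which two points are adjacent if their difference lies in $\partial\Vor(\Lambda)$. It is the unit distance graph of the norm with unit ball $\Vor(\Lambda)$. Its chromatic number is at most $2^n$, and Bachoc and Robins conjectured that its measurable independent sets have density at most $2^{-n}$ \cite{BBMP}. As observed in \cite[\S 4.2]{HMMR}, it contains a rescaled copy of the Vorono\"{i} graph.

\begin{corollary}
Let $\Lambda$ satisfy the conclusion of Theorem~\ref{thm_random}. Then the unit distance graph of the norm with unit ball $\Vor(\Lambda)$ has chromatic number at least $(\sqrt2-\varepsilon)^n$, and its measurable independent sets have upper density at most $(\sqrt2-\varepsilon)^{-n}$.
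\end{corollary}
\begin{proof}
If $x,y\in\Lambda$ are adjacent, then $(x-y)/2\in\partial\Vor(\Lambda)$. An independent set $A\subseteq\R^n$ of the unit distance graph thus contains at most $(\sqrt2-\varepsilon)^{-n}|F|$ points of each translate $z+F/2$. This gives the first claim. The second follows by averaging over $z$ in large cubes.
\end{proof}

\subsection{Discussion of the bounds}

The constant $\sqrt2$ in Theorem~\ref{thm_random} is the limit of our method, for the following reason.

\begin{proposition}
For $R>\sqrt2$, the conclusion of Theorem~\ref{thm_ball} fails for every $K$ and $C$.
\end{proposition}
\begin{proof}
Choose $\rho<1$ with $R\rho>\sqrt2$. For large $m$, Proposition~\ref{prop_random} and a rescaling give a lattice $\Lambda_0\subseteq\R^m$ with $\rho_K(\Lambda_0)\ge1$ and $\det\Lambda_0\le V_m/\rho^m$. By Lemma~\ref{lemma_projection}, we also have $\rho_K(\Lambda_0\oplus\Lambda_0)\ge1$. By averaging, some ball of radius $R/\sqrt2$ contains at least $(R\rho/\sqrt2)^m$ points $x\in\Lambda_0$. The corresponding points $(x,x)$ lie in a ball of radius $R$ and form an independent set by Example~\ref{example_diagonal}.
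\end{proof}

\begin{remark}
Cliques cannot give a larger base than $\sqrt2$ either. Assume that two different pairs $\{x,y\}$ and $\{x',y'\}$ in a clique have congruent differences modulo $2\Lambda$. By Theorem~\ref{thm_voronoi}, we may assume that $x-y=x'-y'$. Then $[x,y']$ and $[x',y]$ are different segments with the same midpoint, and an endpoint of the shorter one is a witness for the endpoints of the longer one. This is impossible. A clique with $m$ elements thus satisfies $\binom{m}{2}\le2^n$, and so $m\le2^{(n+1)/2}+1$.
\end{remark}

\section*{Conclusion}

We have bounded the chromatic number of a lattice from below by the determinants of its sublattices of bounded rank. For a random lattice, and hence for the maximum over all lattices of rank $n$, this gives
\[
2^{n/2-o(n)}\le\chi(\Lambda)\le2^n.
\]
Lattices that satisfy the lower bound can be sampled in polynomial time, and lattices with exponential chromatic number can be constructed in deterministic polynomial time.

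Two questions remain open. The first is the true base between $\sqrt2$ and $2$, for which neither cliques nor an increase of the radius in Theorem~\ref{thm_ball} can help. The second is to reach $\sqrt2$ deterministically. By Corollary~\ref{coro_bound}, it would suffice to construct, for each fixed $K$, lattices of determinant $V_n$ with $\rho_K(\Lambda)\ge1-o(1)$.

\end{document}
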